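\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\OA}{\operatorname{OA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf On distance-regular graphs that are locally the block graph\\ of an orthogonal array or a Steiner system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be an amply regular graph with diameter at least three that is locally the block graph of an orthogonal array (resp.\ a Steiner system) with smallest eigenvalue $-m$, $m\geq3$.
Koolen, Lee, Li, Li, Liang and Tan proved that $c_2\neq m^2$ (resp.\ $c_2\ne m(m+1)$) if $\Gamma$ is distance-regular and its triple intersection number $\gamma$ exists.
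Without either assumption, we prove that $c_2\geq 2m(m-1)$ (resp.\ $c_2\geq 2(m^2-1)$), with equality exactly for Taylor graphs.
Under both assumptions, we determine the intersection array: either $\Gamma$ is a Taylor graph, or $m$ is even and $\Gamma$ is an antipodal double cover of diameter four that is locally the block graph of an $S(2,m,m^3)$.
In particular, this applies to tight distance-regular graphs.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with diameter $D\geq3$ and eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$.
Following Juri\v{s}i\'c, Koolen and Terwilliger \cite{JKT}, we call $\Gamma$ \emph{tight} if it is not bipartite and
\begin{equation}\label{eq:tight}
\Big(\theta_1+\frac{k}{a_1+1}\Big)\Big(\theta_D+\frac{k}{a_1+1}\Big)=-\frac{ka_1b_1}{(a_1+1)^2}.
\end{equation}
The local graphs of a tight graph are connected and strongly regular with smallest eigenvalue $-1-b$, where $b=b_1/(1+\theta_1)$ \cite[Theorem 12.6]{JKT}.
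For a fixed smallest eigenvalue, all but finitely many primitive strongly regular graphs are block graphs of orthogonal arrays or of Steiner systems.
Juri\v{s}i\'c and Vidali \cite{JV} conjectured that these two families do not occur as local graphs of tight graphs with classical parameters and $b\geq2$.

Koolen et al.\ \cite{KL} derived this conjecture from a more general result.
We say that \emph{$\gamma(\Gamma)$ exists} if $|\Gamma(x)\cap\Gamma(y)\cap\Gamma(z)|$ has the same value $\gamma$ for all adjacent $x,y$ and all $z$ at distance two from both.
This holds in every tight graph \cite[Theorem 11.7]{JKT}.

\begin{theorem}[{\cite[Theorem 1.2]{KL}}]\label{thm:old}
Let $\Gamma$ be distance-regular with $D\geq3$, and assume that $\gamma(\Gamma)$ exists.
If $\Gamma$ is locally the block graph of an orthogonal array (resp.\ a Steiner system) with smallest eigenvalue $-m\leq-3$, and $k>m^2$ (resp.\ $k>m(m+1)$), then $c_2\neq m^2$ (resp.\ $c_2\neq m(m+1)$).
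\end{theorem}

Koolen, Abdullah, Gebremichel and Lee \cite{KAGL} subsequently showed that, apart from known families, the valency of a $1$-homogeneous graph with $D\geq5$, $a_1>0$ and $c_2\geq2$ is bounded in terms of $b$.
Their results do not cover diameters three and four, or small valency.
Graphs with the local structure considered here also arise as point graphs of extended partial geometries, which were studied by Hobart and Hughes \cite{HH1,HH2}.

Theorem \ref{thm:old} excludes one value of $c_2$.
Our first result excludes every value below that of a Taylor graph, and it needs neither distance-regularity nor $\gamma(\Gamma)$.
The local graphs are assumed to have the same parameters, but they need not be isomorphic.

\begin{theorem}\label{thm:bound}
Let $\Gamma$ be a connected amply regular graph with parameters $(v,k,a_1,c_2)$ and diameter at least three, and let $m\geq3$.
\begin{enumerate}[\normalfont(i)]
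\item If $\Gamma$ is locally the block graph of an orthogonal array $\OA(m,n)$, then $c_2\geq2m(m-1)$.
\item If $\Gamma$ is locally the block graph of a Steiner system with blocks of size $m$, then $c_2\geq2(m^2-1)$.
\end{enumerate}
In both cases, equality holds if and only if $\Gamma$ is a Taylor graph.
\end{theorem}

The bound in (i) is attained whenever $2m-1$ is a prime power, and the bound in (ii) is attained for $m=3$; see Remark \ref{rmk:sharp}.
Our second result keeps the hypotheses of Theorem \ref{thm:old} and determines the whole intersection array.

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a distance-regular graph with diameter $D\geq3$ for which $\gamma(\Gamma)$ exists.
Assume that $\Gamma$ is locally the block graph of an orthogonal array or a Steiner system with smallest eigenvalue $-m$, $m\geq3$.
Then one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $\Gamma$ is a Taylor graph.
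\item $m$ is even, $\Gamma$ is locally the block graph of an $S(2,m,m^3)$, and $\Gamma$ has intersection array
\[
\Big\{m^2(m^2+m+1),\ m^4-1,\ \tfrac12m^2(m+1),\ 1;\ 1,\ \tfrac12m^2(m+1),\ m^4-1,\ m^2(m^2+m+1)\Big\}.
\]
\end{enumerate}
\end{theorem}

In the notation of \cite{JK02}, the array in (ii) is that of an $\mathrm{AT4}(m^2,m,2)$.
This case cannot be omitted; see Example \ref{ex}.
Since a tight graph has $m=b+1$, we obtain a form of the Juri\v{s}i\'c--Vidali conjecture without classical parameters.

\begin{corollary}
Let $\Gamma$ be a tight distance-regular graph with $b\geq2$ that is not a Taylor graph.
Then $\Gamma$ is not locally the block graph of an orthogonal array.
If it is locally the block graph of a Steiner system, then $b$ is odd and $\Gamma$ has the array in Theorem \ref{thm:class}(ii) with $m=b+1$.
\end{corollary}

The paper is organized as follows.
Section \ref{sec:pre} fixes notation, and Section \ref{sec:ineq} gives two lower bounds for $c_2$.
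In Section \ref{sec:bound} we prove Theorem \ref{thm:bound}.
Section \ref{sec:gamma} studies the second largest eigenvalue when $\gamma(\Gamma)$ exists, and Section \ref{sec:class} proves Theorem \ref{thm:class}.
Section \ref{sec:ex} contains examples and the questions that we leave open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple and connected, and our notation follows \cite{BCN}.
We write $\partial$ for the distance, $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Delta(x)$ for the local graph on $\Gamma(x)=\Gamma_1(x)$.
For $\partial(x,z)=2$ we put $M(x,z)=\Gamma(x)\cap\Gamma(z)$.
A $k$-regular graph on $v$ vertices is \emph{amply regular} with parameters $(v,k,a_1,c_2)$ if adjacent vertices have $a_1$ common neighbors and $|M(x,z)|=c_2$ whenever $\partial(x,z)=2$.
We then put $b_1=k-a_1-1$, and $|\Gamma_2(x)|=k_2:=kb_1/c_2$.
A \emph{Taylor graph} is a distance-regular graph with array $\{k,c_2,1;1,c_2,k\}$ and $c_2<k-1$.

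\begin{lemma}[{\cite[Section 1.5]{BCN}}]\label{lem:taylor}
An amply regular graph with diameter at least three, $a_1>0$ and $c_2=b_1$ is a Taylor graph.
The local graphs of a Taylor graph are strongly regular with $\mu=a_1/2$.
\end{lemma}

\begin{lemma}[{\cite[Sections 4.1, 4.4]{BCN}, \cite[Section 2]{JKT}}]\label{lem:drg}
Let $\Gamma$ be distance-regular with $D\geq3$.
\begin{enumerate}[\normalfont(i)]
\item If $D\geq5$, then $c_3\leq b_2$.
\item Every eigenvalue of a local graph is at least $-1-b_1/(1+\theta_1)$.
\item There are vectors $\hat x$ $(x\in V(\Gamma))$ in the $\theta_1$-eigenspace with $\langle\hat x,\hat y\rangle=\sigma_{\partial(x,y)}$, where $1=\sigma_0>\sigma_1>\cdots>\sigma_D$ and $c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta_1\sigma_i$.
\end{enumerate}
\end{lemma}

The \emph{block graph} of an $\OA(m,n)$ has the columns as vertices, two being adjacent if they agree in some row.
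Its \emph{lines} are the sets of columns with a given entry in a given row, so they form $m$ parallel classes.
The \emph{block graph} of a Steiner system $S(2,m,mn+m-n)$ has the blocks as vertices, two being adjacent if they meet.
Its \emph{lines} are the sets of blocks through a given point.
In both graphs, two distinct lines that are not parallel share exactly one vertex.

From now until the end of Section \ref{sec:class}, $\Gamma$ is as in Theorem \ref{thm:bound}.
We set $\alpha=m-1$ for orthogonal arrays and $\alpha=m$ for Steiner systems, and
\[
r=n-m,\qquad \psi=\alpha+1,\qquad \ell=r+\psi,\qquad \kappa=m+(m-1)r/\alpha .
\]
Thus $\ell=n$ or $\ell=n+1$, respectively.
A local graph has $m\kappa$ lines of size $\ell$.
Each of its vertices is on $m$ lines, and each edge is on one.
It is strongly regular with nontrivial eigenvalues $r$ and $-m$, and
\[
k=\kappa\ell,\qquad a_1=m(\ell-1),\qquad b_1=(\kappa-1)(r+1),\qquad \lambda=m\alpha+r-m,\qquad \mu=m\alpha .
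\]
A clique $L$ of size $\ell$ in $\Delta(x)$ is a \emph{Delsarte clique}; every other vertex of $\Delta(x)$ has $\alpha$ neighbors in $L$ \cite[Proposition 1.3.2]{BCN}.
Let $P$ be the adjacency matrix of $\Delta(x)$ plus $mI$.
Then
\begin{equation}\label{eq:P}
P=\sum_{\text{lines }L}\one_L\one_L^{\top},\qquad P\one_L=n\one_L+\alpha\one\quad\text{for every Delsarte clique }L .
\end{equation}

We call a clique $Q$ of size $\ell+1$ in $\Gamma$ \emph{large}.
Let $N(Q)$ be the set of vertices at distance one from $Q$, and put $T(w)=\Gamma(w)\cap Q$ for $w\in N(Q)$.
Working in the local graph at a vertex of $T(w)$, we see that $|T(w)|=\psi$; this is \cite[Lemma 2.3]{KL}.

Suppose that a set $C\subseteq\Delta(x)$ meets every line in $0$ or $\nu$ vertices.
The lines meeting $C$ are called \emph{secants}, and $f(y)$ denotes the number of secants through $y$.
There are $m|C|/\nu$ secants.
By \eqref{eq:P},
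\begin{equation}\label{eq:f}
P\one_C=\nu f,\qquad \sum_{y\in L}f(y)=\frac{n|L\cap C|+\alpha|C|}{\nu}\quad\text{for every Delsarte clique }L .
\end{equation}
This applies to $C=M(x,z)$ with $\nu=\psi$. We define
\[
\tau=c_2/\psi .
\]
The number $\tau$ is an integer.
For orthogonal arrays it counts the secants in a parallel class, and for Steiner systems both $m\tau$ and $(m+1)\tau$ are integers.
Both bounds of Theorem \ref{thm:bound} read $\tau\geq2m-2$.

\section{Two lower bounds for $c_2$}\label{sec:ineq}

The first bound is strong for small $r$, and the second for large $r$.

\begin{lemma}\label{lem:small}
We have $r\geq\alpha$ and
\begin{equation}\label{eq:small}
c_2\geq\frac{(m\alpha-r)(r+1)(r+\alpha)}{\alpha r}=2(m-1)\psi+\frac{r-\alpha}{\alpha}\Big((m-2)\alpha-1-r-\frac{m\alpha}{r}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose adjacent $x,y$ and a vertex $z$ with $\partial(x,z)=2$ and $\partial(y,z)=3$.
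Then $y$ has no neighbor in $M=M(x,z)$.
It has $\alpha$ neighbors on each secant, and a secant has $r$ vertices outside $M$, so $r\geq\alpha$.
The matrix $nI-P+(\alpha/\ell)J$ has eigenvalues $0$ and $n$, and $M$ induces a $\mu$-regular graph.
The Cauchy--Schwarz inequality for this matrix and the vectors $\one_M$, $\one_{\{y\}}$ gives
\[
c_2\Big(r-\mu+\frac{\alpha c_2}{\ell}\Big)\Big(r+\frac\alpha\ell\Big)\geq\Big(\frac{\alpha c_2}{\ell}\Big)^2 .
\]
Since $r\ell+\alpha=(r+1)(r+\alpha)$, this is \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $Q$ be a large clique and $p\in N(Q)$.
Put $W=\Gamma(p)\cap N(Q)$, and $i(w)=|T(p)\cap T(w)|$ for $w\in W$.
Then
\begin{gather*}
\sum_{w\in W} i(w)=\psi\big(mr+(m-1)\alpha\big),\qquad \sum_{w\in W} i(w)(i(w)-1)=\psi\alpha\big(r+(m-1)(\alpha-1)\big),\\
|W|=mr+(m-1)\alpha+(r+1)(\tau-1).
\end{gather*}
Consequently,
\begin{equation}\label{eq:large}
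\tau\geq1+\frac{(m-1)\alpha\,(mr+(m-1)\alpha)}{(m+\alpha)r+(m-1)\alpha^2}.
\end{equation}
\end{lemma}

\begin{proof}
We count common neighbors with $p$ outside $Q$.
A vertex of $T(p)$ has $a_1-\alpha$ of them, and a pair of vertices of $T(p)$ has $\lambda-\alpha+1$.
This gives the two sums.
Each of the $r+1$ vertices of $Q\setminus T(p)$ has $c_2-\psi$ of them, so $\sum_w(\psi-i(w))=(r+1)(c_2-\psi)$.
This gives $|W|$.
Finally, $|W|\sum_w i(w)^2\geq(\sum_w i(w))^2$ simplifies to \eqref{eq:large}, after canceling a factor $r+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Suppose first that $r=\alpha$.
Then $b_1=2(m-1)\psi$, and \eqref{eq:small} gives $\tau\geq2m-2$.
If equality holds, then $c_2=b_1$ and $\Gamma$ is a Taylor graph by Lemma \ref{lem:taylor}.
Conversely, a Taylor graph has $a_1=2\mu$ and $c_2=b_1$, so $r=\alpha$ and $\tau=2m-2$.
It therefore remains to derive a contradiction from
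\begin{equation}\label{eq:assume}
r>\alpha\quad\text{and}\quad\tau\leq2m-2 .
\end{equation}
We assume \eqref{eq:assume} throughout this section.
By Lemma \ref{lem:moments},
\begin{equation}\label{eq:23}
0\leq\sum_{w\in W}(i(w)-2)(i(w)-3)\leq(m-1)\alpha(\alpha^2-4\alpha+1)+12m-18-r\big(\psi(4m-\alpha)-18(m-1)\big).
\end{equation}

\begin{lemma}
We have $m\leq4$.
\end{lemma}

\begin{proof}
Let $m\geq5$.
The convex function $r+1+m\alpha/r$ is less than $(m-2)\alpha$ at $r=\alpha$ and at $r=(m-3)\alpha$.
Hence \eqref{eq:small} and \eqref{eq:assume} force $r>(m-3)\alpha$.
The right side of \eqref{eq:23} decreases with $r$.
At $r=(m-3)\alpha$ it equals $12m-18-\alpha g$, where $g=2m^3-19m^2+57m-48$ if $\alpha=m-1$, and $g=2m^3-19m^2+58m-53$ if $\alpha=m$.
In both cases $g\geq12$, so the right side is negative.
\end{proof}

\begin{lemma}
We have $m\neq4$.
\end{lemma}

\begin{proof}
Let $m=4$.
By \eqref{eq:large} we have $\tau>5$, so $\tau=6$.
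In the Steiner case, \eqref{eq:23} gives $r\leq7$.
For $r=5,6$ the number $k$ is not an integer, and for $r=7$ neither is $k_2=111\cdot66/30$.

Now consider $\OA(4,n)$, where the right side of \eqref{eq:23} is $2r+12$.
Let $x\in T(p)$.
As $p$ has only three neighbors in $Q\setminus\{x\}$, some line $L$ of $\Delta(x)$ through $p$ misses $Q$.
Each of the three vertices of $T(p)\setminus\{x\}$ has two neighbors on $L\setminus\{p\}$.
So at least $\ell-7=r-3$ vertices $w\in L$ satisfy $T(w)\cap T(p)=\{x\}$.
Thus $8(r-3)\leq2r+12$, and $n\in\{8,9,10\}$.
Since $k_2=n^2(n-1)(n-3)/24$ is an integer, $n=9$, $k=81$ and $k_2=162$.

Let $\partial(x,z)=2$.
On the $57$ vertices of $\Delta(x)\setminus M(x,z)$ we have $\sum f=24\cdot5$, and $\sum f^2=24\cdot11$ by \eqref{eq:f}.
Hence $\sum(f-2)(f-3)=6$.
So $f$ vanishes at most once, and $x$ has at most one neighbor in $\Gamma_3(z)$.
Since local graphs are connected, it follows that the sets $\Gamma(y)$, $y\in\Gamma_3(z)$, are disjoint subsets of $\Gamma_2(z)$.
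Therefore $v=244+|\Gamma_3(z)|$ and $|\Gamma_3(z)|\leq2$ for every $z$.
As $k$ is odd, $v$ is even, so $v=246$.
Then $\Gamma$ is distance-regular with array $\{81,48,1;1,24,81\}$, an antipodal $3$-cover of $K_{82}$.
Its eigenvalues $81$, $-1$, $4\pm\sqrt{97}$ have multiplicities $1$, $81$, $82$, $82$, so its adjacency matrix has nonzero trace.
This is impossible.
\end{proof}

We are left with $m=3$, and then \eqref{eq:large} gives $\tau=4$.
A clique of $\Delta(x)$ that is not contained in a line meets each line in at most $\alpha$ vertices.
It thus has at most $1+3(\alpha-1)<\ell$ vertices.
So every Delsarte clique is a line.
Consequently, each edge of $\Gamma$ lies in exactly three large cliques, and each triangle lies in exactly one.

\begin{lemma}
The local graphs are not block graphs of Steiner triple systems.
\end{lemma}

\begin{proof}
Suppose they are.
Then large cliques have at least nine vertices, and two of them share $0$ or $2$ vertices.
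We first make two observations.

\smallskip\noindent
(a) \emph{If $p,w\in N(Q)$ are adjacent, then $|T(p)\cap T(w)|$ is even.}
Indeed, the large cliques containing $p$ and $w$ cut $T(p)\cap T(w)$ into pairs.

\smallskip\noindent
(b) \emph{Let $M=M(y,z)$, and call two of its twelve secants in $\Delta(y)$ linked if they meet in $M$. Then no four secants are pairwise linked.}
A secant $L$ is linked to eight others.
For $w\in M\setminus L$, the number of lines through $w$ that are linked to $L$ is $|\Gamma(w)\cap L\cap M|$.
By (a) it is $0$ or $2$.
These twelve numbers add up to $8\cdot3$, so all of them equal $2$.
Hence two secants that are not linked to $L$ are not linked to each other.
So being equal or unlinked is an equivalence relation with three classes, and (b) follows.

\smallskip
Fix a large clique $Q$.
For each edge of $Q$, label the other two large cliques on it by $0,1\in\mathbb F_2$.
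Let $t\subset Q$ be a triple.
A vertex $p\in N(Q)$ with $t\subset T(p)$ assigns to each edge of $t$ the label of the large clique containing that edge and $p$.
Any choice of labels on two edges of $t$ comes from exactly one such $p$, because two lines of a local graph meet in exactly one vertex.
So there are four such vertices, and the sum $c(t)$ of the three labels is the same for all of them.
Any two of them share a label, so they are adjacent, and by (a) they have the same set $T(p)$.
Thus each triple lies in exactly one of the $4$-sets $T(p)$.
Since $|Q|\geq9$, there is a $5$-set $Y\subset Q$ containing none of the sets $T(p)$.

Let $X\subset Y$ be a $4$-set, and suppose that $\sum_{t\subset X}c(t)=0$.
Then the six edges of $X$ can be labeled so that the labels on each triple $t$ add up to $c(t)$.
For $u\in X$, let $p_u$ be the vertex inducing these labels on $X\setminus\{u\}$.
The four vertices $p_u$ are pairwise adjacent, and $p_u$ is not adjacent to $u$.
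Fix $y\in X$.
The clique $Q$ and the three chosen cliques on the edges of $X$ at $y$ give four lines of $\Delta(y)$.
These lines meet pairwise in the six vertices $u$, $p_u$ $(u\in X\setminus\{y\})$, which all lie in $M(y,p_y)$.
This contradicts (b).

Hence $\sum_{t\subset X}c(t)=1$ for each of the five $4$-sets $X\subset Y$.
Every triple of $Y$ lies in two of them, so adding these equations gives $0=1$.
\end{proof}

\begin{lemma}
The local graphs are not block graphs of orthogonal arrays $\OA(3,n)$.
\end{lemma}

\begin{proof}
Suppose they are, so that $n\geq6$.
Fix a large clique $Q$.
As $\lambda=\ell$, each triple of $Q$ equals $T(w)$ for exactly two vertices $w\in N(Q)$.
Lemma \ref{lem:moments} gives $\sum_w(i(w)-1)(i(w)-2)=2$.
So each $p\in N(Q)$ has a unique neighbor $p^\dagger\in N(Q)$ for which $T(p^\dagger)$ is equal to or disjoint from $T(p)$.
The map $p\mapsto p^\dagger$ is an involution.
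Put $K=T(p)$ and $Z(p)=K\cup T(p^\dagger)$.

Let $u\in Q\setminus K$.
In $\Delta(u)$, call the lines of the two classes not containing $Q\setminus\{u\}$ \emph{rows} and \emph{columns}.
Index each of them by its vertex in $Q$.
The vertex in row $a$ and column $b\neq a$ is the \emph{cell} $(a,b)$, and its neighbors in $Q$ are $u,a,b$.
The set $M(u,p)$ meets four rows, indexed by $K\cup\{a\}$ say, and four columns, indexed by $K\cup\{b\}$, each in three vertices.
There are two possibilities.
\begin{enumerate}[(1)]
\item If $u\notin Z(p)$, then row $a$ and column $b$ do not meet in $M(u,p)$. So $M(u,p)$ contains $(a,x)$ and $(x,b)$ for all $x\in K$, and exactly three cells with both indices in $K$.
\item If $u\in Z(p)$, then $p^\dagger$ is the cell $(a,b)$, and $M(u,p)$ contains exactly four cells with both indices in $K$.
\end{enumerate}
In both cases, each of the three large cliques through $p$ and an edge of $K$ contains one cell of $M(u,p)$ with both indices in $K$.
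We call these three cells \emph{standard}.

For $x\in K$, let $L_x$ be the line of $\Delta(x)$ through $p$ that is parallel to $Q\setminus\{x\}$.
It contains every neighbor $w\in N(Q)$ of $p$ with $T(w)\cap K=\{x\}$.
The pairs $T(w)\setminus\{x\}$, $w\in L_x$, are the edges of a loopless $2$-regular multigraph $G_x$ on $Q\setminus\{x\}$.

We claim that $Z(p)\setminus\{x\}$ is the component of $G_x$ containing the edge $\{y,y'\}=K\setminus\{x\}$.
Suppose $T(p^\dagger)=K$.
The line of $\Delta(x)$ through $p$ and $y$ contains only two neighbors of $y'$, so it does not contain $p^\dagger$.
The same holds with $y$ and $y'$ interchanged.
Hence $p^\dagger\in L_x$, and $\{y,y'\}$ is a double edge.
Suppose instead that $T(p^\dagger)\cap K=\varnothing$.
Let $\{y,u\}$ and $\{y',u'\}$ be the other edges at $y$ and $y'$.
They come from nonstandard cells of $M(u,p)$ and $M(u',p)$ with both indices in $K$.
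By (1) and (2), we get $u,u'\in Z(p)$ and $u\neq u'$.
By (2), every edge at a vertex of $T(p^\dagger)$ stays inside $Z(p)$.
So the $5$-set $Z(p)\setminus\{x\}$ is a union of cycles, one of which has length at least four.
It is therefore a single cycle, as claimed.
Applying the claim to all vertices of $L_x$, we see that each component of $G_x$ has size $2$ or $5$.

By (1), the three graphs $G_x$ $(x\in K)$ coincide outside $Z(p)$: the edges at $u\notin Z(p)$ are $\{u,a\}$ and $\{u,b\}$.
Let $Y$ be the component of such a vertex $u$, and let $w_x\in L_x$ be the cell $(a,x)$.
By the claim, $Z(w_x)=Y\cup\{x\}$.
If $|Y|=5$, then the three distinct vertices $w_x^\dagger$ all have $T(w_x^\dagger)=Y\setminus\{u,a\}$, which is impossible.
So every component outside $Z(p)$ has size $2$.

Suppose that there is a second such component $\{u',a'\}$.
Applying (1) to $w_x$ and $u'$, we find that $w_x$ is adjacent to the cell $q=(a',u)$ of $\Delta(u')$, for each $x\in K$.
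The vertices $u$, $a$ and $w_x$ $(x\in K)$ lie in one large clique.
The vertex $q$ is not adjacent to $a$, but it has four neighbors in this clique.
This contradicts $\psi=3$.

Hence $G_x$ has at most one component besides $Z(p)\setminus\{x\}$, and that component has size $2$.
As $n\geq6$, the components have sizes $5$ and $2$.
Choosing $p\in L_x$ so that its edge lies in the smaller component, we obtain a contradiction.
\end{proof}

The four lemmas show that \eqref{eq:assume} is impossible.
This completes the proof of Theorem \ref{thm:bound}.

\section{The triple intersection number}\label{sec:gamma}

In this section and the next, $\Gamma$ is as in Theorem \ref{thm:class}.
For $\partial(x,z)=i$, let $C$, $A$, $B$ denote the sets of neighbors of $x$ at distance $i-1$, $i$, $i+1$ from $z$.
The systematic use of this partition is due to Juri\v{s}i\'c and Koolen \cite{JK00}.
Put $\omega=r/\alpha\geq1$.

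\begin{lemma}\label{lem:two}
There are integers $j$ and $\varphi$, with $2\leq j\leq m-1$ and $\varphi\geq1$, such that every large clique at distance two from a vertex $z$ has exactly $\varphi$ vertices in $\Gamma_3(z)$.
With $e=m-j$ and $t=(\varphi-1)/\alpha$, we have
\[
n=e\psi+j\varphi,\qquad \omega=e+jt,\qquad \tau=m+(j-1)\omega=j(\ell-\varphi)/\alpha,\qquad b_2=e\omega\varphi .
\]
\end{lemma}

\begin{proof}
Let $\partial(x,z)=2$.
A vertex $y\in A$ has $\psi f(y)=\gamma$ neighbors in $C$.
So $f$ takes constant values $m$, $j$, $0$ on $C$, $A$, $B$.
A secant has $r$ vertices in $A$, so $j\geq1$, and \eqref{eq:f} gives $m\psi+jr=n+\alpha\tau$.
This says that $\tau=m+(j-1)\omega$, and $j\geq2$ by Theorem \ref{thm:bound}.

By \eqref{eq:f} again, a Delsarte clique missing $C$ has $\alpha\tau/j$ vertices in $A$.
It thus has $\varphi:=\ell-\alpha\tau/j$ vertices in $B$.
The lines through a vertex of $B$ miss $C$, so $\varphi\geq1$ and $j\leq m-1$.
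There are $m(\kappa-\tau)=me\omega$ lines missing $C$, whence $b_2=e\omega\varphi$.
The remaining identities follow by substitution.
\end{proof}

We next show that $\varphi\geq2$ forces equality in Lemma \ref{lem:drg}(ii).
The method is Terwilliger's \cite[Theorem 4.4.4]{BCN}: it suffices that $\theta_1$ has multiplicity less than $k$.
We use the quantities
\[
\xi=\frac\varphi\ell,\qquad \eta=e\ell+\tau(\varphi-1)=\ell(\omega-jt\xi),\qquad \delta=\frac{b_2}{k-\omega\ell}=\frac{e\omega\xi}{m+(m-2)\omega}.
\]
Note that $\eta$ is a positive integer and that $0<\delta<\xi<1/j$.

\begin{lemma}\label{lem:num}
If $\varphi\geq2$, then $\eta^2(1-\delta)>k_2$.
\end{lemma}

\begin{proof}
We have $k_2=\kappa\ell(m-1)(\omega+1)(r+1)/(\psi\tau)$ and $\tau=j(\omega+1-t)$.
Put $c=m\omega/((m-1)\omega+1)\geq1$.
Then $\ell\psi/(\kappa(r+1))\geq c/\omega$.
This is an equality for $\alpha=m-1$, and for $\alpha=m$ it follows from $\ell/\kappa\geq(m\omega+1)/((m-1)\omega+1)$.
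Hence
\[
\frac{\eta^2(1-\delta)}{k_2}\geq R:=\frac{jc}{m-1}\cdot\frac{(\omega-jt\xi)^2}{\omega}\Big(1-\frac t{\omega+1}\Big)(1-\delta),
\]
and we show that $R>1$.

\smallskip\noindent
\textbf{Case $j\geq3$.}
Since $j\xi<1$ and $(\omega-t)^3/\omega^2\geq\omega-3t\geq e$, we have $R>jec(1-\delta)/(m-1)$.
If $e\geq2$, then $je(1-\delta)>(j-1)e\geq m-1$, and we are done.
If $e=1$, then $j=m-1$ and $\omega\geq1+j/m>3/2$.
Therefore
\[
\delta<\frac{\omega}{3(m+(m-2)\omega)}\leq\frac{\omega}{m(\omega+3)}\leq\frac{\omega-1}{m\omega}=1-\frac1c ,
\]
and again $R>1$.

\smallskip\noindent
\textbf{Case $j=2$.}
Now $e=m-2$, and $2t=\tau-m-e$ is a positive integer.
Also $\xi=(\alpha t+1)/(\alpha(\omega+1)+1)$.

Suppose that $t\geq1$, and put $y=e/\omega\in(0,1)$.
From $e\leq t(\alpha-1)$ we get $\xi\leq t/\omega=(1-y)/2$.
Since $(1+2y-y^2)(1+y)>1+3y$ and $(1+3y)^2\geq12y$,
\[
R\geq\frac{2c\omega}{m-1}\cdot\frac{(1+2y-y^2)^2(1+y)^2}{16}>\frac{3c(m-2)}{2(m-1)} .
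\]
The last expression is at least $1$ if $m\geq4$, or if $m=3$ and $\omega\geq4$.

If $t=1/2$ and $m\geq4$, then $\omega=m-1$ and $\xi<1/5$, so $R>2(\frac{14}{15})^2\cdot\frac78\cdot\frac45>1$.
There remain the cases $m=3$, $\omega\in\{2,3\}$.
For $\omega=2$ we have $\xi\leq2/7$ and $R\geq\frac65\cdot\frac{72}{49}\cdot\frac56\cdot\frac{31}{35}>1$.
For $\omega=3$ we have $\xi\leq1/3$ and $R\geq\frac97\cdot\frac{49}{27}\cdot\frac34\cdot\frac56>1$.
\end{proof}

\begin{lemma}\label{lem:eig}
Let $\varphi\geq2$.
For all vertices $x$ and $z$, the function $F(y)=\sigma_{\partial(y,z)}$ on $\Delta(x)$ has the property that $PF-nF$ is constant.
\end{lemma}

\begin{proof}
We first show that $\theta_1>\eta$.
Let $Q$ be a large clique and $p\in N(Q)$.
Count the pairs in $Q\times\Gamma(p)$ at distance three.
This shows that $p$ has $b'=(r+1)b_2/\varphi=e\omega(r+1)$ neighbors outside $Q\cup N(Q)$.
A vertex at distance two from $Q$ has $c'=\tau(\ell+1-\varphi)$ neighbors in $N(Q)$.
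So the quotient matrix of the partition into $Q$, $N(Q)$ and the rest has, besides $k$, the eigenvalues of
\[
\begin{pmatrix}r&b'\\ \psi&k-b'-\bar c\end{pmatrix}\qquad\text{for some }\bar c\leq c' .
\]
We have $k-b'-c'=\eta-e\psi$.
For $\bar c=c'$, the characteristic polynomial therefore takes the value $e\psi(\eta-\omega\ell)<0$ at $\eta$.
The larger eigenvalue does not decrease when $\bar c$ decreases, so $\theta_1>\eta$ by interlacing.

Next we bound the number $v$ of vertices.
Lemma \ref{lem:drg}(ii) gives $\theta_1\leq b_1/(m-1)-1=\omega\ell$.
Let $k'$ be the number of vertices at distance at least three from a given vertex.
Interlacing for the partition into these vertices and the others gives
\[
k-\omega\ell\leq k-\theta_1\leq k_2b_2\Big(\frac1{1+k+k_2}+\frac1{k'}\Big)<b_2+\frac{k_2b_2}{k'} .
\]
Hence $v-k-1=k_2+k'<k_2/(1-\delta)<\eta^2$ by Lemma \ref{lem:num}.
As $\eta$ is an integer, $\theta_1^2>\eta^2\geq v-k$.
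The squares of the eigenvalues of $\Gamma$ add up to $vk$, so $\theta_1$ has multiplicity less than $k$.

Thus the Gram matrix of the vectors $\hat y$, $y\in\Gamma(x)$, is singular.
On $\one$ it has eigenvalue $\theta_1\sigma_1>0$.
On the $r$-eigenspace of $\Delta(x)$ it has eigenvalue $1-\sigma_1+(1+r)(\sigma_1-\sigma_2)>0$.
It is scalar on the $(-m)$-eigenspace, so it vanishes there.
Hence $\sum_yg(y)\hat y=0$ for every $g$ in that eigenspace.
Taking inner products with $\hat z$, we see that $F$ is orthogonal to that eigenspace, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Let $3\leq i\leq D$ and $\partial(x,z)=i$.
Suppose that each large clique at distance $i-1$ from $z$ has exactly $\nu$ vertices in $\Gamma_{i-1}(z)$.
Then $C$ meets every line of $\Delta(x)$ in $0$ or $\nu$ vertices.
If $\nu=\ell$, then $C=\Gamma(x)$ because $\Delta(x)$ is connected, so $D=i$ and $c_D=k$.
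The next lemma treats the other case.

\begin{lemma}\label{lem:step}
In this situation, assume that $\varphi\geq2$ and $n/2<\nu<\ell$.
Then $A\neq\varnothing$, and each vertex of $A$ is on exactly one line missing $C$.
Every Delsarte clique of $\Delta(x)$ missing $C$ has exactly $\varphi'=(n-\nu)/(m-1)$ vertices in $B$, and $c_i=\nu(m-1)(\ell-\varphi')/\alpha$.
In particular, $\varphi'=0$ if and only if $i=D$.
\end{lemma}

\begin{proof}
A secant has $\ell-\nu>0$ vertices in $A$ and none in $B$.
By Lemmas \ref{lem:eig} and \ref{lem:drg}(iii), there is $\varepsilon>0$ such that $(P-nI)(\one_C-\varepsilon\one_B)$ is constant.
On $C$ its value is $m\nu-n$.
If $y\in A$ has $\beta$ neighbors in $B$, it follows that
\[
(m-f(y))\nu+\varepsilon\beta=n .
\]
If $f(y)=m$, then $\beta=0$, which is impossible.
Since $2\nu>n$, we conclude that $f(y)=m-1$.
Now apply \eqref{eq:f} to a secant and to a Delsarte clique $L$ missing $C$:
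\[
m\nu+(m-1)(\ell-\nu)=n+\alpha c_i/\nu,\qquad (m-1)(\ell-|L\cap B|)=\alpha c_i/\nu .
\]
The result follows.
\end{proof}

\begin{lemma}\label{lem:array}
Either $\Gamma$ is a Taylor graph, or $m$ is even, $r=m\alpha$, $c_2=\psi m^2/2$, and $\Gamma$ has array $\{k,b_1,c_2,1;1,c_2,b_1,k\}$.
\end{lemma}

\begin{proof}
We start with an inequality for $D=3$.
Count the paths of length two from a vertex of $\Gamma_3(z)$ to the other vertices of $\Gamma_3(z)$.
This gives $c_3(b_2-1)+a_3(a_3-1)\leq a_1a_3+c_2(|\Gamma_3(z)|-1-a_3)$, that is,
\begin{equation}\label{eq:333}
kb_1b_2/c_3\geq c_2(1+a_3)+c_3(b_2-1)+a_3(a_3-1-a_1).
\end{equation}
By Lemma \ref{lem:two}, the situation above holds for $i=3$ with $\nu=\ell+1-\varphi$.
Since $\varphi<n/2$, we have $\nu>n/2>\varphi$.

\smallskip\noindent
\textbf{Case 1: $\varphi=1$.}
Then $D=3$, $c_3=k$, $\omega=e$ and $b_2=e^2$, and \eqref{eq:333} gives $e^2(a_1+1)<k$.
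Since $a_1+1>(m-1)\ell$ and $\kappa=(m-1)(e+1)+1$, we get $e^2\leq e+1$.
So $e=1$ and $\tau=2m-2$.
By Theorem \ref{thm:bound}, $\Gamma$ is a Taylor graph.

\smallskip\noindent
\textbf{Case 2: $\varphi\geq2$ and $D=3$.}
Lemma \ref{lem:step} gives $\nu=n$.
Hence $\alpha=m$, $\varphi=2$, $c_3=\ell(\kappa-1)$ and $a_3=\ell$.
Moreover $\omega=e+j/m$, $b_2=2e\omega$ and $c_2=(m+1)j(\ell-2)/m$.
Then \eqref{eq:333} becomes
\[
2e\omega\big((m-2)\ell+1\big)\leq(m+1)\big((e-1)(\omega+1)\ell+2j/m\big).
\]
As $\tau$ is an integer, $m$ divides $j(j-1)$.
This forces $m\geq5$, so $2(m-2)\geq m+1$.
But $e\omega=(e-1)(\omega+1)+1+j/m$, so the left side exceeds the right side, a contradiction.

\smallskip\noindent
\textbf{Case 3: $\varphi\geq2$ and $D\geq4$.}
Let $\varphi'\geq1$ be as in Lemma \ref{lem:step} for $i=3$.
Since $(m-1)\varphi'<\ell$, we have $c_3>\varphi(m-2)\ell/\alpha>b_2$.
So $D=4$ by Lemma \ref{lem:drg}(i).
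Each large clique at distance three from $z$ has exactly $\nu'=\ell+1-\varphi'>n/2$ vertices in $\Gamma_3(z)$.

Suppose that $\varphi'\geq2$.
Lemma \ref{lem:step} for $i=4$ gives $\nu'=n$, so $\alpha=m$ and $\varphi'=2$.
Return to $i=3$.
Any two lines missing $C$ intersect, necessarily in $B$.
Take distinct $y,y'\in B$ and a line through $y'$ that avoids $y$.
It meets the $m$ lines through $y$ in $m$ vertices of $B$.
So $\varphi'\geq m\geq3$, a contradiction.

Therefore $\varphi'=1$ and $c_4=k$.
Now $\nu=r+1$ and $\varphi=\psi$, whence $r=m\alpha$, $\kappa=m^2$ and $\tau=jm$.
Lemma \ref{lem:step} gives $c_3=(r+1)(\kappa-1)=b_1$.
So for $i=3$ exactly $m$ lines miss $C$, and $b_3=1$.
It follows that $|\Gamma_4(z)|=b_2/c_2=e/j$, so $j$ is a proper divisor of $m$.
On the other hand, \eqref{eq:large} gives
\[
jm\geq\frac{m^2(m\alpha+1)}{m^2+(2m-1)\alpha}>\frac{m^2}3 .
\]
Hence $j=m/2$ and $b_2=c_2=\psi m^2/2$.
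\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
For $\alpha=m$, the second alternative of Lemma \ref{lem:array} is statement (ii), since the Steiner system has $m\kappa=m^3$ points.
We exclude that alternative for $\alpha=m-1$ by a parity argument.
In this case $m$ is even, and
\[
\ell=m^2,\qquad r=m^2-m,\qquad k=m^4,\qquad a_1=m^3-m,\qquad c_2=m^3/2 .
\]
The graph $\Gamma$ is an antipodal double cover with $h=(m^2+1)(m^3-m+1)$ antipodal pairs.
The antipodal map $x\mapsto x^*$ is an automorphism.

For a large clique $Q$, put $H(Q)=Q\cup N(Q)$.
This set has $(\ell+1)(1+(k-\ell)/m)=h$ vertices, any two at distance at most three.
So it contains exactly one vertex of each antipodal pair.
Thus $d(Q,Q')=|H(Q)\setminus H(Q')|$ counts the pairs on which $H(Q)$ and $H(Q')$ differ, and
\begin{equation}\label{eq:parity}
d(Q,Q'')\equiv d(Q,Q')+d(Q',Q'')\pmod2,\qquad d(Q,Q^*)=h\equiv1\pmod 2 .
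\end{equation}
Let $|Q\cap Q'|=s\geq1$, and let $\mathbf A$ be the adjacency matrix of $\Gamma$.
We have $\mathbf A\one_Q=m\one_{H(Q)}+r\one_Q$ and $Q'\subseteq H(Q)$.
So $Q\times Q'$ contains $E=m(\ell+1)+rs$ adjacent pairs.
Computing $\one_Q^\top\mathbf A^2\one_{Q'}$ in two ways gives
\[
m^2|H(Q)\cap H(Q')|+2mr(\ell+1)+r^2s=ks+a_1E+c_2\big((\ell+1)^2-s-E\big).
\]
Hence $|H(Q)\cap H(Q')|$ is an affine function of $s$ with slope $m(m^2-m+1)/2$.
Comparing with the case $Q'=Q$, we obtain
\[
d(Q,Q')=\tfrac12m(m^2-m+1)(m^2+1-s).
\]
If $4\mid m$, then $d(Q,Q')$ is even whenever $Q$ and $Q'$ meet.
Every edge lies in a large clique, so $Q$ and $Q^*$ are joined by a chain of large cliques in which consecutive members meet.
This contradicts \eqref{eq:parity}.
If $m\equiv2\pmod4$, take three lines through one vertex of a local graph.
They give three large cliques with $s=2$ for each pair.
All three values of $d$ are odd, which again contradicts \eqref{eq:parity}.
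\end{proof}

\section{Examples and further directions}\label{sec:ex}

\begin{remark}\label{rmk:sharp}
(i) Let $n=2m-1$ be a prime power.
The Paley graph of order $n^2$ is the block graph of an $\OA(m,n)$, and it is the local graph of a vertex-transitive Taylor graph.
The Taylor graph of $\mathrm{Sp}_6(2)$ with array $\{35,16,1;1,16,35\}$ is locally the block graph of the $S(2,3,15)$ formed by the lines of $\mathrm{PG}(3,2)$.
See \cite[Section 7.6]{BCN} for these Taylor graphs.

(ii) Theorem \ref{thm:bound} fails in diameter two.
If $m+1\geq5$ is a prime power, the complement of the $(m+2)\times(m+2)$ grid is locally the block graph of an $\OA(m,m+1)$, and it has $c_2=m(m+1)<2m(m-1)$.

(iii) Theorem \ref{thm:class} fails without $\gamma(\Gamma)$.
The graph of alternating forms on $\mathbb F_2^d$, $d\geq6$, is locally the block graph of the Steiner triple system formed by the lines of $\mathrm{PG}(d-1,2)$, and it has $c_2=20$.
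\end{remark}

The next example is included only to show that Theorem \ref{thm:class}(ii) occurs.
It is modeled on the extension of the dual of $\mathrm{AG}(3,4)$ constructed by Huybrechts and Pasini \cite{HP}.

\begin{example}\label{ex}
Let $V=\mathbb F_4^6$ carry a nondegenerate Hermitian form $\langle\,,\rangle$.
The Mathieu dual hyperoval \cite{ATLAS,Yo} consists of $22$ totally isotropic $3$-spaces $U_i$, any two of which meet in a $1$-space and any three trivially.
Note that $U_i+U_j=(U_i\cap U_j)^\perp$.
Hence $U_i\not\subseteq U_j+U_l$ for distinct $i,j,l$.

Let $\bar\Gamma$ be the graph on the cosets of the $U_i$, two cosets being adjacent if they meet.
The neighbors of $U_i$ cut out the $336$ affine lines of $U_i$.
For distinct $i,j,l$, the space $U_i\cap(U_j+U_l)$ is spanned by $U_i\cap U_j$ and $U_i\cap U_l$.
So two neighbors of $U_i$ are adjacent exactly when their lines meet, and $\bar\Gamma$ is locally the block graph of an $S(2,4,64)$.
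Let $w+U_j$ be disjoint from $U_i$.
If $j=i$, the two cosets have $16$ common neighbors for each of the five $l\neq i$ with $w\perp U_i\cap U_l$.
If $j\neq i$, they have $4$ for each of the twenty $l\neq i,j$.
Thus $\bar\Gamma$ is strongly regular with parameters $(1408,336,80,80)$.

Fix $\zeta\in\mathbb F_4\setminus\mathbb F_2$, and make $V\times\mathbb F_2$ a group by
\[
(u,a)(w,b)=\big(u+w,\ a+b+\Tr(\zeta\langle u,w\rangle)\big).
\]
The commutator of these two elements is $(0,\Tr\langle u,w\rangle)$, and each $\hat U_i=U_i\times\{0\}$ is a subgroup.
Define $\Gamma$ in the same way on the left cosets of the $\hat U_i$.
Then $\Gamma$ is a double cover of $\bar\Gamma$ with the same local graphs.
If $w+U_j$ is disjoint from $U_i$, there is $u\in U_i\cap U_j$ with $\Tr\langle u,w\rangle=1$.
Left multiplication by $(u,0)$ fixes $\hat U_i$ and swaps the two vertices above $w+U_j$.
So each of them has $40$ common neighbors with $\hat U_i$.
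Therefore $\Gamma$ is distance-regular with array $\{336,255,40,1;1,40,255,336\}$.
It has $\theta_1=84$ and $\theta_4=-16$, so \eqref{eq:tight} holds and $\gamma(\Gamma)$ exists.
\end{example}

Two existence questions are not settled here.
We have not determined for which even $m\geq6$ there is a graph as in Theorem \ref{thm:class}(ii).
Nor have we determined for which $m\geq4$ the bound in Theorem \ref{thm:bound}(ii) is attained, that is, for which $m$ some Taylor graph is locally the block graph of an $S(2,m,2m^2-m)$.

\end{document}
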